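\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Orthogonal Polynomials whose Ladder Operators\\ Generate a Finite Dimensional Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Ismail showed that the lowering and raising operators of the polynomials orthogonal with respect to $e^{-v}$ on the real line generate a finite dimensional Lie algebra when $v$ is a polynomial. The converse has remained a conjecture. We prove it for arbitrary smooth $v$, and we determine for which degrees $n$ the hypothesis has to be imposed. Two consecutive degrees suffice, and so does any infinite set of degrees. A finite set of positive degrees without two consecutive elements never suffices, and a single degree is not enough even for entire convex potentials. We also solve Ismail's companion problem for weights of Laguerre type: the algebras are finite dimensional precisely when $v'$ is a Laurent polynomial.
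\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 42C05; 33C47; 17B66; 35Q15

\section{Introduction}

First order differential relations between consecutive orthogonal polynomials go back to Laguerre and Shohat \cite{Shohat}. For exponential weights they were developed by Bauldry, Bonan and Clark, and Mhaskar \cite{Bauldry,BonanClark,Mhaskar}, and they were put in general form by Chen and Ismail \cite{ChenIsmail}. An account is given in Chapter~3 of \cite{Ismail}. Under the name of ladder operators they have become a standard tool in the study of recurrence coefficients, zeros and Hankel determinants.

Throughout the paper $I\subset\RR$ is an open interval, bounded or not, and a \emph{weight} is a function $w=e^{-v}$ on $I$ such that $v\in C^\infty(I)$ is real and all moments of $w$ are finite. We call $v$ the potential, and we normalize $\int_I w=1$. We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$, and $\CC_\pm$ for the open upper and lower half planes. The orthonormal polynomials $p_n$, with positive leading coefficients, satisfy
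\begin{equation}\label{ttrr}
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad n\in\NN_0,
\end{equation}
where $p_{-1}=0$ and, by convention, $a_0=1$.

Suppose for the moment that $v'w$ has finite moments and that $w$ tends to zero at the ends of $I$. Put
\begin{equation}\label{AB}
A_n(x)=\int_I\frac{v'(x)-v'(y)}{x-y}\,p_n^2(y)w(y)\,dy,\qquad
B_n(x)=a_n\int_I\frac{v'(x)-v'(y)}{x-y}\,(p_np_{n-1}w)(y)\,dy .
\end{equation}
The \emph{ladder operators}
\begin{equation}\label{L}
L_{1,n}=\frac{d}{dx}+B_n(x),\qquad L_{2,n}=-\frac{d}{dx}+B_n(x)+v'(x)
\end{equation}
then lower and raise the degree:
\begin{equation}\label{ladder}
L_{1,n}p_n=a_nA_n\,p_{n-1},\qquad L_{2,n}p_{n-1}=a_nA_{n-1}\,p_n .
\end{equation}
For the Hermite weight they generate the Heisenberg algebra. More generally, if $I=\RR$ and $v$ is a polynomial of degree $2m$, they generate a Lie algebra of dimension $2m+1$ \cite{ChenIsmail}.

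It is conjectured that, among weights on $\RR$, finite dimensionality characterizes the polynomial potentials; see \cite[Section~24.5]{Ismail} and the discussion in \cite[Section~3]{DER}. We refer to this as the Chen--Ismail conjecture. Problem~24.5.2 of \cite{Ismail} asks the corresponding question for the weights $x^\alpha e^{-\phi(x)}$ on $(0,\infty)$ and the operators $xL_{1,n}$, $xL_{2,n}$: is their Lie algebra finite dimensional if and only if $\phi$ is a polynomial?

The closest earlier results come from the theory of matrix orthogonal polynomials. Dea\~no, Eijsvoogel and Rom\'an \cite{DER} extended the direct statement to a class of matrix weights. Gallo and Rom\'an \cite{GalloRoman} gave a partial answer to Problem~24.5.2: for entire $\phi$ they proved the converse for a pair of operators that do not depend on $n$, which corresponds to taking $B_n$ constant. As far as we know, neither question has been answered for the operators \eqref{L} themselves, whose coefficient $B_n$ depends on $v$ in a nonlocal and nonlinear way. One also has to say for which $n$ the algebra is assumed finite dimensional, and the answer turns out to depend on this.

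We work with the Riemann--Hilbert problem (RHP) of Fokas, Its and Kitaev \cite{FIK}. When its jump is made constant, the logarithmic derivative of the solution has no jump, and its entries are the coefficients of the ladder operators. This technique is explained in \cite{Deift} and \cite[Chapter~22]{Ismail}. We use it in the form given by Gr\"unbaum, de la Iglesia and Mart\'inez-Finkelshtein \cite{GIM}, together with their factorization of the solution through a polynomial transfer matrix. See also \cite{LyuLyu} for weights of Laguerre and Jacobi type. In those works one passes from the weight to the ladder operators. Here we have to go in the opposite direction.

Section~\ref{sec:RH} collects the identities that we need. It also defines the ladder operators for every weight, without the assumptions made before \eqref{AB}.

In Section~\ref{sec:char} we show that finite dimensionality for any two degrees makes $v'$ rational. For two consecutive degrees it forces $I=\RR$ and $v$ to be a polynomial, which proves the Chen--Ismail conjecture. The same argument solves Problem~24.5.2. Its answer is affirmative when $\phi$ is bounded near the origin, while in general negative powers of $x$ must be allowed in $\phi$.

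In Section~\ref{sec:line} we prove that a non-polynomial potential on $\RR$ can have a finite dimensional algebra for only finitely many degrees. Section~\ref{sec:examples} contains examples showing that no further restriction holds. In particular, both questions have a negative answer if they are read as statements about one fixed degree.

\section{The Riemann--Hilbert problem and the ladder operators}\label{sec:RH}

\subsection{Formulation and basic properties}

Let
\[
\cC(f)(z)=\int_I\frac{f(y)}{z-y}\,dy,\qquad q_n=\cC(p_nw),\qquad S=q_0,\qquad q_{-1}=1 .
\]
We have $q_n=p_nS-r_n$, where the $r_n$ are polynomials, $r_{-1}=-1$ and $r_0=0$. The sequences $q_n$ and $r_n$ satisfy \eqref{ttrr}. By orthogonality,
\begin{equation}\label{pull}
f\,q_k=\cC(fp_kw)\qquad\text{for every polynomial $f$ of degree at most $k$.}
\end{equation}
Up to constant diagonal factors, the solution of the RHP of \cite{FIK} is
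\begin{equation}\label{Y}
Y_n=\begin{pmatrix}p_n&q_n\\ a_np_{n-1}&a_nq_{n-1}\end{pmatrix}
=\begin{pmatrix}p_n&-r_n\\ a_np_{n-1}&-a_nr_{n-1}\end{pmatrix}\begin{pmatrix}1&S\\0&1\end{pmatrix},
\qquad \det Y_n=1 .
\end{equation}
The factorization is the scalar case of \cite[Theorem~2.2]{GIM}, and the value of the determinant follows from \eqref{ttrr}. The matrix $Y_n$ is analytic in $\CC\setminus\overline I$. Since $w$ is smooth, $Y_n$ extends smoothly to $I$ from either side, and
\[
Y_{n,+}=Y_{n,-}\begin{pmatrix}1&-2\pi i\,w\\0&1\end{pmatrix}\qquad\text{on } I .
\]

Two scalar functions will be used repeatedly:
\begin{equation}\label{PhiPsi}
\Phi_n=a_n(p_nq_{n-1}+p_{n-1}q_n)=1+2a_np_{n-1}q_n,\qquad
\Psi_n=2a_n(p_n'q_{n-1}-p_{n-1}q_n').
\end{equation}
By \eqref{pull}, $\Phi_n(z)\to1$ as $z\to i\infty$.

We will also use the following consequence of the reflection principle without further mention. A function meromorphic in $\CC_+$ or $\CC_-$, with continuous boundary values equal to zero on an interval, vanishes identically.

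\subsection{Differential relations}

On $I$, put $X_{n,\pm}=Y_{n,\pm}\diag(w^{1/2},w^{-1/2})$. These two matrices differ by a constant right factor. Hence
\[
F_n=X_{n,\pm}'X_{n,\pm}^{-1}=Y_{n,\pm}'Y_{n,\pm}^{-1}-\tfrac12v'\,Y_{n,\pm}\diag(1,-1)Y_{n,\pm}^{-1}
\]
does not depend on the sign, and it is smooth on $I$.

\begin{Proposition}\label{prop:F}
For every $n\in\NN_0$,
\begin{equation}\label{F}
F_n=\begin{pmatrix}-E_n/2&A_n\\-a_n^2A_{n-1}&E_n/2\end{pmatrix},
\end{equation}
where, with boundary values taken from either side,
\begin{equation}\label{EA}
E_n=v'\Phi_n-\Psi_n,\qquad A_n=p_nq_n'-p_n'q_n+v'p_nq_n .
\end{equation}
With $B_n=(E_n-v')/2$, the relations \eqref{ladder} hold. If $v'w$ has finite moments and $w$ tends to zero at the ends of $I$, then $A_n$ and $B_n$ are given by \eqref{AB}.
\end{Proposition}

\begin{Remark}
From now on \eqref{EA} is the definition of $A_n$ and $B_n$, and hence of the operators \eqref{L}, for an arbitrary weight. If $w$ has a nonzero limit at a finite endpoint, the integration by parts below adds the usual boundary terms to \eqref{AB}.
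\end{Remark}

\begin{proof}
Formulas \eqref{F} and \eqref{EA} follow by multiplying out the matrices. The first column of $X_n'=F_nX_n$ is \eqref{ladder}.

Under the additional assumptions, $\cC(fw)'=\cC((fw)')$ for every polynomial $f$. Together with \eqref{pull} this gives
\begin{gather*}
p_nq_n'-p_n'q_n=(p_nq_n)'-2p_n'q_n=-\cC(v'p_n^2w),\\
\Psi_n=2a_n\bigl(p_n'q_{n-1}+p_{n-1}'q_n-(p_{n-1}q_n)'\bigr)=2a_n\,\cC(v'p_np_{n-1}w).
\end{gather*}
Since $p_nq_n=\cC(p_n^2w)$ and $\Phi_n=1+2a_n\cC(p_np_{n-1}w)$, we obtain \eqref{AB}.
\end{proof}

In degree zero we have
\begin{equation}\label{deg0}
E_0=v',\qquad A_0=S_\pm'+v'S_\pm .
\end{equation}
The factorization \eqref{Y} expresses every $E_n$ through these two functions.

\begin{Proposition}\label{prop:linear}
Let $\alpha_n=a_n(p_nr_{n-1}+p_{n-1}r_n)$ and $\beta_n=2a_np_np_{n-1}$. There are polynomials $\gamma_n$ such that
\begin{equation}\label{linear}
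\Phi_n=\beta_nS-\alpha_n,\qquad E_n=\beta_nA_0-\alpha_nv'+\gamma_n .
\end{equation}
For $n<k$ the polynomial $\alpha_n\beta_k-\alpha_k\beta_n$ is not identically zero. Moreover,
\begin{equation}\label{consec}
\alpha_n\beta_{n+1}-\alpha_{n+1}\beta_n=-2(z-b_n)p_n^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Substituting $q_j=p_jS-r_j$ in \eqref{PhiPsi} gives the formula for $\Phi_n$, and shows that $\Psi_n+\beta_nS'$ is a polynomial. The formula for $E_n$ now follows from \eqref{EA} and \eqref{deg0}.

Next, $\alpha_n\beta_k-\alpha_k\beta_n=\beta_n\Phi_k-\beta_k\Phi_n$. This is asymptotic to $-\beta_k$ as $z\to i\infty$, because $\deg\beta_k>\deg\beta_n$.

Finally, \eqref{ttrr} gives
\[
\alpha_n+\alpha_{n+1}=2(z-b_n)p_nr_n,\qquad \beta_n+\beta_{n+1}=2(z-b_n)p_n^2 ,
\]
and $\det Y_n=1$ gives $\alpha_np_n-\beta_nr_n=-p_n$. These three identities imply \eqref{consec}.
\end{proof}

The next lemma is a classical property of semiclassical weights.

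\begin{Lemma}\label{lem:semi}
Let $h\ne0$ be a polynomial that vanishes at the finite endpoints of $I$ and such that $hv'$ is a polynomial. Then $hA_0$ and all $hE_n$ are polynomials.
\end{Lemma}

\begin{proof}
The function $(hw)'=(h'-hv')w$ is integrable, so $hw$ has limits at both ends of $I$. These limits are zero, since $w$ has finite moments. Therefore, modulo polynomials,
\[
(hS)'\equiv\cC(hw)'=\cC\bigl((h'-hv')w\bigr)\equiv(h'-hv')S .
\]
So $h(S'+v'S)$ is a polynomial, and \eqref{linear} completes the proof.
\end{proof}

\subsection{The Lie algebra}

Let $\sigma$ be one of the following multipliers: $\sigma=1$ on any $I$, $\sigma=x$ on $I=(0,\infty)$, or $\sigma=1-x^2$ on $I=(-1,1)$. Denote by $\g_n^\sigma$ the complex Lie algebra generated by $\sigma L_{1,n}$ and $\sigma L_{2,n}$, and put
\[
\cN_\sigma(w)=\{n\in\NN_0:\ \dim\g_n^\sigma<\infty\}.
\]
An \emph{exponential polynomial} in a variable $y$ is a finite linear combination of functions $y^ke^{\lambda y}$, with $k\in\NN_0$ and $\lambda\in\CC$. The following observation is a simple case of the classification of Lie algebras of first order operators; see \cite{KamranOlver}.

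\begin{Lemma}\label{lem:Lie}
We have $n\in\cN_\sigma(w)$ if and only if $\sigma E_n$ is an exponential polynomial in $y=\int dx/\sigma$. If $E_n$ is rational, this means that $E_n$ is a polynomial when $\sigma=1$, and that $E_n$ is a Laurent polynomial when $\sigma=x$.
\end{Lemma}

\begin{proof}
We have $\sigma L_{1,n}+\sigma L_{2,n}=\sigma E_n$, and $[\sigma L_{1,n},f]=df/dy$ for every function $f$. Hence
\begin{equation}\label{g}
\g_n^\sigma=\CC\,\sigma L_{1,n}\oplus\operatorname{span}\bigl\{(d/dy)^k(\sigma E_n):k\in\NN_0\bigr\}.
\end{equation}
The span is finite dimensional exactly when $\sigma E_n$ solves a linear differential equation in $y$ with constant coefficients. For the last assertion, note that an exponential polynomial in $x$ is entire, and that an exponential polynomial in $\log x$ has no singularity in $\CC\setminus\{0\}$.
\end{proof}

\section{Characterization of the weights}\label{sec:char}

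\subsection{Two arbitrary degrees}

By \eqref{linear}, two of the functions $E_n$ determine both $v'$ and $A_0$. These two functions are in turn tied to the Stieltjes transform $S$ by \eqref{deg0}, and this leaves no room for exponentials or logarithms.

\begin{Proposition}\label{prop:two}
Let $\sigma=1$ or $\sigma=x$. If $\cN_\sigma(w)$ has at least two elements, then $v'$, $A_0$ and all $E_n$ are rational functions.
\end{Proposition}

\begin{proof}
Let $\mathcal M$ be the space spanned over the field $\CC(x)$ by the exponential polynomials in $y$. By Lemma~\ref{lem:Lie} and Proposition~\ref{prop:linear}, Cramer's rule gives $v',A_0\in\mathcal M$. It suffices to prove that these two functions are rational.

\smallskip
\emph{The case $\sigma=1$.} Write
\[
v'=\sum_{\lambda\in\Lambda}f_\lambda(x)e^{\lambda x},\qquad A_0=\sum_{\lambda\in\Lambda}g_\lambda(x)e^{\lambda x},
\]
where $f_\lambda$, $g_\lambda$ are rational, $\Lambda$ is finite, $0\in\Lambda$, and $(f_\lambda,g_\lambda)\neq(0,0)$ for $\lambda\ne0$. The identity $S'+v'S=A_0$ extends from $I$ to both half planes.

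Suppose that $\Lambda\neq\{0\}$, and take $\lambda\in\Lambda$ of maximal modulus. There is a non-real direction $e^{i\theta}$ with $\re(\lambda e^{i\theta})>\re(\mu e^{i\theta})$ for all other $\mu\in\Lambda$. The functions $S$ and $S'$ are bounded as $z\to\infty$ in this direction. Hence $f_\lambda S-g_\lambda$ decays exponentially along that ray.

Clearing denominators, we find polynomials $f$, $g$, not both zero, such that $fS-g$ decays exponentially along the ray. Now $fS$ differs from $\cC(fw)$ by a polynomial, and on the ray $\cC(fw)$ has the asymptotic expansion
\[
\sum_{k\ge0}z^{-k-1}\int_I y^kf(y)w(y)\,dy .
\]
All these integrals must vanish. Thus $\int_I|f|^2w=0$, so $f=0$ and then $g=0$. This is a contradiction, and so $\Lambda=\{0\}$.

\smallskip
\emph{The case $\sigma=x$.} Now $v'$ and $A_0$ are meromorphic on the Riemann surface of the logarithm. The identity $S'+v'S=A_0$ extends from $S_+$ to the sheet $0<\arg z<2\pi$, and from $S_-$ to the sheet $-2\pi<\arg z<0$. Subtracting the two extensions gives
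\[
fS=g\quad\text{for }0<\arg z<2\pi,\qquad f(z)=v'(z)-v'(ze^{-2\pi i}),\quad g(z)=A_0(z)-A_0(ze^{-2\pi i}),
\]
with $f,g\in\mathcal M$.

Suppose that $f\ne0$. Then
\[
-2\pi i\,w(x)=S_+(x)-S_-(x)=\frac{g(x)}{f(x)}-\frac{g(xe^{2\pi i})}{f(xe^{2\pi i})}=\frac{h_1(\log x)}{h_2(\log x)},
\]
where $h_1$ and $h_2$ are nonzero exponential polynomials. Since $w$ has finite moments and $h_2(y)$ grows at most exponentially, $\int_0^\infty|h_1(y)|e^{ky}\,dy<\infty$ for every $k$. So the Laplace transform of $h_1$ is entire. But it is a nonzero rational function vanishing at infinity, which is impossible.

Hence $f=g=0$, and $v'$ and $A_0$ are single valued in $\CC\setminus\{0\}$. They have finitely many poles and at most power growth at $0$ and $\infty$, so they are rational.
\end{proof}

\subsection{Two consecutive degrees}

We can now answer the two questions stated in the introduction.

\begin{Theorem}\label{thm:line}
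For a weight $w=e^{-v}$ on an arbitrary interval $I$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $L_{1,n}$ and $L_{2,n}$ generate a finite dimensional Lie algebra for every $n$;
\item[$(ii)$] they do so for two consecutive values of $n$;
\item[$(iii)$] $I=\RR$ and $v$ is a polynomial.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:half}
For a weight $w$ on $I=(0,\infty)$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $xL_{1,n}$ and $xL_{2,n}$ generate a finite dimensional Lie algebra for every $n$;
\item[$(ii)$] they do so for two consecutive values of $n$;
\item[$(iii)$] $w(x)=x^\alpha e^{-\phi(x)}$, where $\alpha\in\RR$ and $\phi$ is a Laurent polynomial.
\end{enumerate}
In particular, if $w=x^\alpha e^{-\phi}$ with $\phi$ bounded near the origin, then $(i)$ holds if and only if $\phi$ is a polynomial.
\end{Theorem}

\begin{Remark}
Some condition on $\phi$ at the origin is needed in the last assertion. For instance, the weight $x^\alpha e^{-x-t/x}$, $t>0$, studied by Chen and Its \cite{ChenIts}, satisfies $(i)$.
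\end{Remark}

\begin{Remark}
For $w=x^\alpha e^{-\phi}$ with $\alpha>0$, one may write $\phi'$ in place of $v'$ in $L_{2,n}$, as in \cite{GalloRoman}, or in the integral defining $B_n$. Either change adds a constant to $xE_n$. By Lemma~\ref{lem:Lie}, this has no effect on finite dimensionality.
\end{Remark}

\begin{proof}[Proof of Theorems \ref{thm:line} and \ref{thm:half}]
The implication $(i)\Rightarrow(ii)$ is trivial. For $(iii)\Rightarrow(i)$, apply Lemma~\ref{lem:semi} with $h=1$ in the first theorem and with $h$ a power of $x$ in the second, and then use Lemma~\ref{lem:Lie}.

Assume that $n,n+1\in\cN_\sigma(w)$. By Proposition~\ref{prop:two}, the functions $v'$, $A_0$, $E_n$ and $E_{n+1}$ are rational. By Lemma~\ref{lem:Lie}, $E_n$ and $E_{n+1}$ are polynomials if $\sigma=1$, and Laurent polynomials if $\sigma=x$. By \eqref{linear} and \eqref{consec}, the same is true of
\[
(z-b_n)p_n^2\,v'\qquad\text{and}\qquad(z-b_n)p_n^2\,A_0 .
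\]
The zeros of $p_n$ and the point $b_n=\int_Ixp_n^2w\,dx$ lie in $I$, where $v'$ and $A_0$ are smooth. Hence $v'$ and $A_0$ are polynomials if $\sigma=1$, and Laurent polynomials if $\sigma=x$. This proves Theorem~\ref{thm:half}. Its last assertion follows by letting $x\to0$ in the two expressions for $w$.

It remains to show that $I=\RR$ when $\sigma=1$. The equation $S'+v'S=A_0$ has entire coefficients, so the restriction of $S$ to $\CC_+$ extends to an entire function. If $I\neq\RR$, then $\CC\setminus\overline I$ is connected, and $S$ coincides with this entire function on the whole of $\CC\setminus\overline I$. This contradicts $S_+-S_-=-2\pi i\,w$.
\end{proof}

The third classical geometry contributes no examples.

\begin{Proposition}\label{prop:Jacobi}
If $I=(-1,1)$ and $\sigma=1-x^2$, then $\cN_\sigma(w)$ has at most one element.
\end{Proposition}

\begin{proof}
Let $n,k\in\cN_\sigma(w)$. An exponential polynomial in $y=\operatorname{artanh}x$ extends analytically to $\CC_+$ and stays bounded as $z\to i\infty$. So $E_n$ and $E_k$ extend to $\CC_+$ and are $O(z^{-2})$ as $z\to i\infty$. By \eqref{EA}, the function
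\[
(E_n+\Psi_n)\Phi_k-(E_k+\Psi_k)\Phi_n
\]
has zero boundary values on $I$, so it vanishes identically. By \eqref{PhiPsi} we have $\Phi_j\to1$ and $z\Psi_j\to2j$ as $z\to i\infty$. Therefore $n=k$.
\end{proof}

\section{Exceptional degrees when $I=\RR$}\label{sec:line}

In this section $I=\RR$ and $\sigma=1$, and we write $\cN(w)=\cN_1(w)$.

\subsection{The classification}

\begin{Theorem}\label{thm:tri}
Let $w=e^{-v}$ be a weight on $\RR$.
\begin{enumerate}
\item[$(a)$] If $v$ is a polynomial, then $\cN(w)=\NN_0$.
\item[$(b)$] If $v'$ is rational but not a polynomial, then $\cN(w)$ is a finite subset of $\NN$ without two consecutive elements.
\item[$(c)$] If $v'$ is not rational, then $\cN(w)$ has at most one element.
\end{enumerate}
\end{Theorem}

Combined with the examples of Section~\ref{sec:examples}, this decides every version of the conjecture.

\begin{Corollary}\label{cor:sets}
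Let $J\subset\NN_0$. The statement
\begin{center}
``if $\dim\g^1_n<\infty$ for all $n\in J$, then $v$ is a polynomial''
\end{center}
is true for all weights on $\RR$ if and only if $J$ is infinite, or contains two consecutive integers, or contains $0$ and another integer.
\end{Corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:tri}. Any other set $J$ is either $\{0\}$ or a finite subset of $\NN$ without consecutive elements. Counterexamples for these are given in Propositions~\ref{prop:trans} and~\ref{prop:rat}, respectively.
\end{proof}

Part $(a)$ of Theorem~\ref{thm:tri} is contained in Theorem~\ref{thm:line}, and part $(c)$ in Proposition~\ref{prop:two}. In case $(b)$ we have $0\notin\cN(w)$ because $E_0=v'$, and consecutive elements are excluded by Theorem~\ref{thm:line}. It remains to prove that $\cN(w)$ is finite. By Proposition~\ref{prop:rat}, no fixed number of algebraic identities can show this, so we study large degrees.

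\subsection{A Riccati equation}

Assume that $v'$ is rational and not a polynomial. Since $v'$ is real and smooth on $\RR$, it has a pole $z_0\in\CC_+$. Write
\[
v'=V'+r,
\]
where $V$ is a polynomial and $r$ is a rational function vanishing at infinity. The moments of $w$ are finite, so $V'(x)=cx^{2m-1}+\cdots$ with $c>0$ and $m\ge1$. Formulas \eqref{AB} apply, the functions $A_n$ and $E_n$ are rational, and \eqref{EA} holds throughout $\CC_+$.

For $n\geq 1$ and $z\in\CC_+$ put $g_k=p_kq_k=\cC(p_k^2w)$, which has negative imaginary part, and define
\[
\rho_n=\frac{p_n}{p_{n-1}},\qquad\tau_n=\frac{q_n}{q_{n-1}},\qquad
\Sigma_n=\rho_n+\tau_n,\qquad\Delta_n=\rho_n-\tau_n=\frac1{a_ng_{n-1}} .
\]
These four functions are analytic in $\CC_+$, and $\Phi_n=\Sigma_n/\Delta_n$. If $n\in\cN(w)$, then $E_n$ is a polynomial by Lemma~\ref{lem:Lie}. In that case \eqref{EA} forces $\Phi_n(z_0)=0$, so that
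\begin{equation}\label{zero}
\Sigma_n(z_0)=0\qquad\text{for all }n\in\cN(w).
\end{equation}

By the interlacing of zeros, $p_{n-1}/p_n$ is $a_n$ times the Stieltjes transform of a probability measure on $\RR$. Hence
\begin{equation}\label{ratio}
|p_{n-1}(z)/p_n(z)|\le a_n/\im z ,
\end{equation}
and $\rho_n$ maps $\CC_+$ into itself. So does $\Delta_n$. The Schwarz--Pick lemma then gives
\begin{equation}\label{Pick}
|\rho_n'/\rho_n|\le1/\im z,\qquad|\Delta_n'/\Delta_n|\le1/\im z .
\end{equation}

\begin{Lemma}
In $\CC_+$ we have
\begin{gather}
\rho_n'=a_nA_n-E_n\rho_n+a_nA_{n-1}\rho_n^2,\label{Ric}\\
a_nA_{n-1}\Sigma_n=E_n+\Delta_n'/\Delta_n,\label{sum}\\
a_nA_n-a_nA_{n-1}\rho_n\tau_n=\rho_n'-\rho_n\Delta_n'/\Delta_n .\label{prod}
\end{gather}
\end{Lemma}

\begin{proof}
The first column of $X_n'=F_nX_n$ gives \eqref{Ric}, and the second column gives the same equation for $\tau_n$. Their difference is \eqref{sum}. Eliminating $E_n$ between \eqref{Ric} and \eqref{sum} gives \eqref{prod}.
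\end{proof}

\subsection{Large degrees}

\begin{proof}[End of the proof of Theorem~\ref{thm:tri}]
Suppose that $\cN(w)$ is infinite. All limits below are taken as $n\to\infty$ along a subsequence of $\cN(w)$, which we refine when necessary. Put $N=n^{1/(2m)}$. The letter $C$ denotes positive constants that do not depend on $n$.

\smallskip
\emph{Step 1: bounds.} As in the work of Freud and Magnus \cite{Freud,Magnus}, we start from two identities obtained by integration by parts:
\begin{equation}\label{Freud}
\int xv'p_k^2w\,dx=2k+1,\qquad a_n\int v'p_np_{n-1}w\,dx=n .
\end{equation}
Since $xv'\ge\frac c2x^{2m}-C$, the first identity gives $\int x^{2m}p_k^2w\,dx\le C(k+1)$. It follows that $a_k,|b_k|\le CN$ for $k\le n$. By H\"older's inequality we also get
\[
\int|x|^j|p_kp_l|\,w\,dx\le CN^j,\qquad j\le2m,\quad k,l\le n .
\]
The second identity in \eqref{Freud} then gives $a_n\ge N/C$. We may therefore assume that $a_n/N\to a>0$.

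Let $\omega_n^+$ and $\omega_n^-$ be the images of the probability measures $p_n^2w\,dx$ and $p_{n-1}^2w\,dx$ under the map $x\mapsto x/N$. Their moments of order $2m$ are bounded. So we may assume that $\omega_n^\pm\to\omega^\pm$ weakly, where $\omega^\pm$ are probability measures, and that the moments of order less than $2m$ converge as well.

\smallskip
\emph{Step 2: limits of the coefficients.} Split $A_k=A_k^{V}+A_k^{r}$ according to $v'=V'+r$ in \eqref{AB}. Expanding $r$ in partial fractions, with poles $z_j$, we find
\begin{equation}\label{Ar}
A_k^r(z)=\sum_{j,l}\frac1{(z-z_j)^{l}}\int f_{jl}\,p_k^2w\,dx .
\end{equation}
Here the sum is finite, $l\ge1$, and the $f_{jl}$ are fixed continuous functions on $\RR$ that vanish at infinity. In particular $A_k^r(N\zeta)=O(1/N)$, locally uniformly for $\zeta\in\CC_+$. Therefore
\[
N^{2-2m}A_{n}(N\zeta)\to\mathsf A^+(\zeta),\qquad N^{2-2m}A_{n-1}(N\zeta)\to\mathsf A^-(\zeta),
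\]
where
\[
\mathsf A^\pm(\zeta)=c\int\frac{\zeta^{2m-1}-t^{2m-1}}{\zeta-t}\,d\omega^\pm(t).
\]
These are real polynomials of degree $2m-2$ with leading coefficient $c$, and the parts $A^V$ converge to them coefficientwise.

We claim that $\mathsf A^->0$ on $\RR$. The integrand is positive for real $\zeta$, except when $m\ge2$ and $\zeta=t=0$. But if $m\ge2$, then $\int t^2d\omega^-\ge\lim a_n^2/N^2>0$, so $\omega^-$ is not concentrated at the origin. This proves the claim.

The contribution of $r$ to $E_n=v'+2B_n$ is a rational function vanishing at infinity. It is zero, because $E_n$ is a polynomial. By Step~1 we may thus assume that
\[
N^{1-2m}E_n(N\zeta)\to\mathsf E(\zeta)
\]
coefficientwise, where $\mathsf E$ is a real polynomial of degree $2m-1$ with leading coefficient $c$.

\smallskip
\emph{Step 3: the scale $z\sim N$.} By \eqref{ttrr}, \eqref{ratio} and Step~1, the functions $\rho_n(N\zeta)$ are locally bounded in $\CC_+$. We may assume that they converge locally uniformly to a function $\hat\rho$. Moreover,
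\[
\Delta_n(N\zeta)\to\hat\Delta(\zeta)=\frac1{aG^-(\zeta)},\qquad G^\pm(\zeta)=\int\frac{d\omega^\pm(t)}{\zeta-t}.
\]
So $\tau_n(N\zeta)\to\hat\tau=\hat\rho-\hat\Delta$, and $\hat\rho$, $\hat\tau$ are analytic in $\CC_+$. Divide \eqref{sum} and \eqref{prod} by $N^{2m-1}$, put $z=N\zeta$, and use \eqref{Pick}. In the limit,
\[
a\,\mathsf A^-(\hat\rho+\hat\tau)=\mathsf E,\qquad\mathsf A^-\hat\rho\,\hat\tau=\mathsf A^+ .
\]

Thus the real rational functions $\mathsf E/\mathsf A^-$ and $\mathsf A^+/\mathsf A^-$ have no poles in $\CC_+$, and hence none in $\CC_-$. They have none on $\RR$ either, because $\mathsf A^->0$ there. Comparing degrees and leading coefficients, we obtain
\begin{equation}\label{limits}
\mathsf E(\zeta)=(\zeta-b)\mathsf A^-(\zeta),\qquad\mathsf A^+=\mathsf A^-,
\end{equation}
for some $b\in\RR$. Hence $a(\hat\rho+\hat\tau)=\zeta-b$ and $\hat\rho\,\hat\tau=1$. Since $g_n=\rho_n\tau_ng_{n-1}$, it follows that
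\[
G^+(\zeta)^{-2}=G^-(\zeta)^{-2}=a^2\hat\Delta^2=(\zeta-b)^2-4a^2 .
\]
In particular $\omega^\pm$ have no atom at the origin. Consequently the integrals in \eqref{Ar} tend to zero for $k=n-1$ and $k=n$.

\smallskip
\emph{Step 4: the scale $z\sim1$.} Let $\Gamma$ be a small circle around $z_0$, and let $\Omega\subset\CC_+$ be a closed annular neighbourhood of $\Gamma$ that contains no pole of $v'$. Put $\kappa=\mathsf A^-(0)>0$ and $t_n=N^{2-2m}E_n(0)\in\RR$. By Steps~2 and~3, uniformly on $\Omega$,
\begin{equation}\label{local}
\begin{gathered}
A_{n-1}(z)=N^{2m-2}(\kappa+o(1)),\qquad A_{n}(z)=N^{2m-2}(\kappa+o(1)),\\
E_n(z)=N^{2m-2}\bigl(t_n+\mathsf E'(0)z+o(1)\bigr).
\end{gathered}
\end{equation}

Suppose first that $|t_n|\to\infty$. Then \eqref{sum} and \eqref{Pick} show that $\kappa a_n\Sigma_n/t_n\to1$ uniformly on $\Gamma$. Since $\Sigma_n$ is analytic in $\CC_+$, the same limit holds at $z_0$. This contradicts \eqref{zero}.

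Otherwise we may assume that $t_n\to t\in\RR$. Then $\mathsf E(0)=\lim t_n/N=0$, so \eqref{limits} gives $b=0$ and $\mathsf E'(0)=\kappa$. By \eqref{sum}, $a_n\Sigma_n$ is bounded on $\Omega$, and so $\Sigma_n\to0$ there. Dividing \eqref{Ric} by $\kappa a_nN^{2m-2}$ and using \eqref{Pick}, we get
\[
1+o(1)+(1+o(1))\rho_n^2=O(|\rho_n|/a_n)\qquad\text{on }\Omega .
\]
As $\im\rho_n>0$, this forces $\rho_n\to i$ uniformly on $\Omega$. Thus $\Delta_n=2\rho_n-\Sigma_n\to2i$ on $\Omega$, and $\Delta_n'/\Delta_n\to0$ on $\Gamma$. Now \eqref{sum} and \eqref{local} give
\[
a_n\Sigma_n(z)\to z+t/\kappa
\]
uniformly on $\Gamma$, and hence also at $z_0$. By \eqref{zero}, $z_0=-t/\kappa$ is real. This contradiction completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Rational $v'$}

We first realize every finite set allowed by Theorem~\ref{thm:tri}$(b)$. The construction also works on the half line.

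\begin{Proposition}\label{prop:rat}
Let $M\in\NN$, and let $J\subset\{1,\dots,M\}$ contain no two consecutive integers.
\begin{enumerate}
\item[$(i)$] There is a polynomial $V$ such that the weight $w=(1+x^2)e^{-V}$ on $\RR$ satisfies $\cN_1(w)\cap[0,M]=J$.
\item[$(ii)$] For every $\alpha>-1$ there are a polynomial $V$ and a point $z_0\in\CC_+$ such that the weight $w=x^\alpha|x-z_0|^2e^{-V}$ on $(0,\infty)$ satisfies $\cN_x(w)\cap[0,M]=J$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The functions $p_n$, $q_n$, $S$ and $\Phi_n$ make sense for any probability measure with finite moments and infinite support. We first construct a compactly supported measure $\mu$ for which $\Phi_n(i)=0$ exactly when $n\in J$.

For $k\in\NN$, let $\theta_k=1$ if $k\in J$ and $\theta_k=1/2$ otherwise. By the assumption on $J$ we have $\theta_k\theta_{k+1}<1$. Define
\[
\xi_1=1,\qquad\xi_{k+1}=\frac{1+\theta_k}{1-\theta_k\theta_{k+1}},\qquad\eta_k=\theta_k\xi_k,\qquad a_k^2=\eta_k(1+\eta_{k+1}),
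\]
and let all $b_k$ be zero. For large $k$ we have $\eta_k=1$ and $a_k^2=2$. By Favard's theorem these are the recurrence coefficients of a probability measure $\mu$ with compact infinite support.

The definitions give $\xi_{k+1}=1+a_k^2/\xi_k$. By \eqref{ttrr} and induction, $p_k(i)/p_{k-1}(i)=i\xi_k/a_k$. The sequence
\[
y_k=\prod_{j=1}^k(-i\eta_j/a_j),\qquad k\in\NN_0,
\]
satisfies \eqref{ttrr} at $x=i$ for $k\ge1$, and it is square summable. The same is true of $q_k(i)$, by Bessel's inequality. The Wronskian of these two sequences is constant and tends to zero, so they are proportional. Hence $q_k(i)/q_{k-1}(i)=-i\eta_k/a_k$, and
\[
\Phi_k(i)=\frac{\xi_k-\eta_k}{\xi_k+\eta_k}=\frac{1-\theta_k}{1+\theta_k},\qquad k\ge1 .
\]
Since $\Phi_0=1$, the measure $\mu$ has the required property.

In case $(i)$ put $z_0=i$ and $u=1$. In case $(ii)$ translate $\mu$, together with the point $i$, so that the support lies in $(0,\infty)$. Call the translated point $z_0$, and put $u=x^\alpha$.

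Next we pass from $\mu$ to a smooth weight by the maximum entropy method (see for instance \cite{Mead}). Let $d\nu=|x-z_0|^{-2}d\mu$. On the space of real polynomials $P$ of degree at most $2M+2$, consider the smooth convex function
\[
H(P)=\int P\,d\nu+\int_Ie^{-x^{2M+4}-P(x)}u(x)\,dx .
\]
Let $P\neq0$. If $P$ is negative somewhere on $I$, the second term of $H(sP)$ grows exponentially as $s\to+\infty$. If $P\ge0$ on $I$, then $\int P\,d\nu>0$. So $H$ tends to $+\infty$ along every ray, and it attains its minimum at some $P_0$.

Put $V=x^{2M+4}+P_0$. The gradient of $H$ vanishes at $P_0$, which means that $ue^{-V}dx$ and $\nu$ have the same moments up to order $2M+2$. Therefore $w=u|x-z_0|^2e^{-V}$ and $\mu$ have the same moments up to order $2M$. They also have the same value $S(z_0)$, because
\[
\frac1{z_0-x}=\frac{\bar z_0-x}{|x-z_0|^2}.
\]
By \eqref{linear}, they have the same values $\Phi_n(z_0)$ for all $n\le M$.

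By Lemma~\ref{lem:semi} the functions $E_n$ of the weight $w$ are rational. Their poles can only be at $z_0$ and $\bar z_0$ and, in case $(ii)$, at $0$. The poles of $v'$ at $z_0$ and $\bar z_0$ are simple, and $\Phi_n(\bar z_0)=\overline{\Phi_n(z_0)}$. By \eqref{EA}, $E_n$ is regular at these two points if and only if $\Phi_n(z_0)=0$. The result now follows from Lemma~\ref{lem:Lie}.
\end{proof}

\subsection{Transcendental $v'$}

A single degree does not even force $v'$ to be rational.

\begin{Proposition}\label{prop:trans}
For every $n\in\NN_0$ there is a weight $w=e^{-v}$ on $\RR$, with $v$ entire, transcendental and strictly convex, such that $\cN_1(w)=\{n\}$ and $\dim\g_n^1=5$.
\end{Proposition}

\begin{proof}
Let $\kappa=32n+24$. We look for $v'=\kappa x+\varphi$ with $E_n=\kappa x+\sin x$. For $n=0$ we take $\varphi=\sin x$, so let $n\ge1$.

Let $\mathcal K$ be the set of real functions on $\RR$ of the form
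\[
\varphi(x)=\int_{-1}^1e^{itx}\,d\lambda(t),
\]
where $\lambda$ is a complex measure of total variation at most $2$. Its elements are entire and satisfy $|\varphi|,|\varphi'|\le2$ on $\RR$. The set $\mathcal K$ is convex, and it is compact for locally uniform convergence on $\RR$.

For $\varphi\in\mathcal K$, consider the weight with $v'=\kappa x+\varphi$, and put $s^2=\int x^2p_n^2w\,dx$ with $s>0$. The first identity in \eqref{Freud} gives $\kappa s^2\le2n+1+2s$. By the choice of $\kappa$, this implies $s\le1/4$. Hence $a_n\le s\le1/4$.

The term $\kappa x$ does not contribute to $B_n$ in \eqref{AB}, by orthogonality. For the term $\varphi$ we use
\[
\frac{e^{itx}-e^{ity}}{x-y}=i\int_0^te^{i\xi x}e^{i(t-\xi)y}\,d\xi,\qquad\int|p_np_{n-1}|\,w\,dy\le1 .
\]
It follows that the real function $2B_n$ is the Fourier transform of a measure on $[-1,1]$ of total variation at most $4a_n\le1$. Therefore
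\[
\varphi\longmapsto\sin x-2B_n
\]
maps $\mathcal K$ into itself.

This map is continuous. Indeed, by dominated convergence the moments of $w$, and hence $a_n$, $p_n$, $p_{n-1}$ and each value $B_n(x)$, depend continuously on $\varphi$. On the compact set $\mathcal K$, pointwise and locally uniform convergence coincide. By the Schauder--Tychonoff theorem the map has a fixed point, and for this $\varphi$ we have
\[
E_n=v'+2B_n=\kappa x+\sin x .
\]

By \eqref{g}, the algebra $\g_n^1$ is spanned by $L_{1,n}$, $1$, $x$, $\sin x$ and $\cos x$. The potential is entire, and $v''\ge\kappa-2>0$. If $v'$ were rational, then $\varphi$ would be a bounded polynomial, hence a constant. This would give $B_n=0$ and $E_n=\kappa x+\mathrm{const}$, which is false. So $v'$ is not rational, and Proposition~\ref{prop:two} gives $\cN_1(w)=\{n\}$.
\end{proof}

\section{Final remarks}

On the real line, the ladder operators generate finite dimensional Lie algebras in all degrees exactly for polynomial potentials, and Corollary~\ref{cor:sets} identifies the sets of degrees that detect this. On the half line, with the multiplier $x$, the corresponding weights are those for which $v'$ is a Laurent polynomial. On $(-1,1)$, with the multiplier $1-x^2$, there are none. No convexity or analyticity of $v$ is assumed in these results, and no condition is imposed at the endpoints.

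We have not proved the analogue of the finiteness in Theorem~\ref{thm:tri}$(b)$ for the half line. There a fixed pole of $v'$ lies close to an edge of the rescaled support, so Step~4 of the proof would need a different local limit. We have not treated matrix weights either. In that setting the ladder operators depend on a choice of factorization of the weight \cite{GIM}, and a converse statement would have to take this choice into account.

\end{document}
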